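\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\N}{{\bf N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bJ}{{\mathbb J}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Symmetric products, K\"ahler differentials\\ and deformed Newton sums}
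\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sheaf of K\"ahler differentials of the $n$-th symmetric product of a
smooth complex variety, for every $n$ and in every dimension. It is torsion-free, and it
has an explicit resolution by Cohen--Macaulay sheaves supported on the diagonals. This is
the first case of an extension of the Sergeev--Veselov theorem on deformed Newton sums to
several sets of variables. We prove that extension, for generic weight, when one of the two
species has at most two particles, or at most three in the plane. The case of more
particles remains open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivations from mathematics}

Let $X$ be a smooth quasi-projective complex variety of dimension $d$, and let
$S^nX=X^n/\fS_n$. The double dual of the sheaf $\Omega_{S^nX}$ of K\"ahler differentials is
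well understood: for $d\ge 2$ it is the sheaf of invariant $1$-forms on $X^n$ \cite{Kn}.
The sheaf itself is less accessible, because it depends on the equations of $S^nX$, that
is, on the relations among multisymmetric functions (see \cite{Va, Do, DP}).

The type of the singularities does not predict the answer. Greb and Rollenske \cite{GrRo}
showed that K\"ahler differentials can have torsion on quotient singularities as simple as
the cones over Veronese varieties of degree at least $3$. For a further example see
\cite{Xu}. The Veronese cone of degree $2$, which has no torsion, is the singularity
of $S^2X$.

\begin{ques}\label{q1}
Is $\Omega_{S^nX}$ torsion-free for all $n$? Which invariant $1$-forms on $X^n$ come from
K\"ahler differentials on $S^nX$?
\end{ques}

As far as we know, the answer was known only for $d=1$ and for $n\le2$. We give it in
general (Theorem \ref{thm:main}). There is no torsion, and an invariant form is K\"ahler
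exactly when its curl along the big diagonal vanishes. The curl is the first map of an
exact complex, from which we read off the depth and all the Ext sheaves of $\Omega_{S^nX}$.

A first-order deformation of a cycle can be obtained by adding a particle of infinitesimal
weight. Question \ref{q1} therefore belongs to a problem about two species of particles.
Take $m$ points $P_i$ of weight $\eps$ and $n$ points $Q_j$ of weight $1$ in $\C^d$. The
\emph{deformed Newton sums}
\[
\eps\sum_{i=1}^m\phi(P_i)+\sum_{j=1}^n\phi(Q_j),\qquad \phi\in\C[x_1,\dots,x_d],
\]
are symmetric in each species and satisfy $d_{P_i}F=\eps\,d_{Q_j}F$ along $P_i=Q_j$.
Polynomials with these properties are called \emph{quasi-invariants}. For $d=1$ and
generic $\eps$, Sergeev and Veselov \cite{SV} proved that the deformed Newton sums generate
all quasi-invariants. See \cite{ER} for the commutative algebra of this ring. The argument
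of \cite{SV} relies on Jack polynomials, which are not available when $d>1$.

\begin{ques}\label{q2}
Let $d\ge2$ and let $\eps$ be generic. Do the deformed Newton sums generate the algebra of
quasi-invariants?
\end{ques}

We answer Question \ref{q2} only in part. The answer is yes if $\min(m,n)\le2$, and also if
$d=2$ and $\min(m,n)\le3$ (Theorem \ref{thm:newton}). In these cases we also identify the
character of the algebra. For larger $m$ and $n$ we show that the two algebras agree outside
a locus of high codimension, but we do not know whether they are equal.

\subsection{Motivations from physics}

For $d=1$ the quasi-invariants arise from the integrals of the deformed Calogero--Moser
system, whose two kinds of particles have masses in the ratio $\eps$ \cite{SV}. For $d=2$
one may regard $\C^2$ as the phase space of one particle. The deformed Newton sums are then
the symbols of the generators of the algebras attached in \cite{GR} to two stacks of
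$M2$-branes. From this point of view Question \ref{q2} asks whether the classical
observables are characterized by their behavior at collisions of two particles. None of this
is used below.

\subsection{Contents of the paper}

In \S\ref{sec:cycles} we fix notation and define the algebras involved. In \S\ref{sec:main}
we construct a complex on $S^nX$, state the main results, and outline the proofs. The
exactness of the complex is proved in \S\ref{sec:exact}. In \S\ref{sec:dual} we pass to
graded duals and finish the answer to Question \ref{q1}. In \S\ref{sec:symbolic} we reduce
Question \ref{q2} to a property of symbolic powers. We verify this property for two and
three particles in \S\ref{sec:few}.

\section{Multisymmetric functions and weighted cycles}\label{sec:cycles}

We work over $\C$.

\subsection{Power sums}\label{sub:power}

Put $V=\C^d$ and $A=\C[V]=\C[x_1,\dots,x_d]$. Let $\fm\subset A$ be the ideal of the origin,
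and let $A_n=(A^{\otimes n})^{\fS_n}=\C[S^nV]$. We write $1_a\in\N^d$ for the $a$-th basis
vector and $\Omega^i_V$ for the polynomial $i$-forms on $V$.

Let $\cS=\Sym(\fm)$. It is the polynomial ring in the variables $p_\alpha$,
$0\ne\alpha\in\N^d$, where $p_\alpha$ corresponds to $x^\alpha$ and has degree $|\alpha|$.
An element $G\in\cS$ can be evaluated at any linear form on $\fm$. A point $P\in V$ gives the
form $[P]:\phi\mapsto\phi(P)$, so $G$ can be evaluated at a cycle with complex
multiplicities. Evaluation at $Z=[Q_1]+\dots+[Q_n]$ is a homomorphism
\[
\pi_n:\cS\to A_n .
\]
It is classical that $\pi_n$ is onto, and that the $\pi_n(p_\alpha)$ with $|\alpha|\le n$
already generate $A_n$ \cite{We, Va}. Let $I_n=\ker\pi_n$. We denote by $I_n^{(k)}$ the
ideal of those $G$ whose partial derivatives of order less than $k$ all lie in $I_n$. This
is the $k$-th symbolic power.

We identify $\Omega_{\cS}\otimes_{\cS}A_n$ with $\fm\otimes A_n$ by
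$dp_\alpha\mapsto x^\alpha$, and we view its elements as polynomials $\Phi(P;Q_1,\dots,Q_n)$.
The conormal sequence then reads
\begin{equation}\label{eq:pres}
\Omega_{A_n}=(\fm\otimes A_n)/dI_n,\qquad
dG(P;Q)=\frac{\partial}{\partial\eps}\,G\big(Z+\eps[P]\big)\Big|_{\eps=0}.
\end{equation}

\subsection{Quasi-invariants}

\begin{defn}
Let $m,n\ge1$ and $\eps\in\C$. The algebra $\cQ_{m,n}(\eps)\subset A_m\otimes A_n$ consists of
the polynomials $F(P_1,\dots,P_m;Q_1,\dots,Q_n)$ such that
\[
\frac{\partial F}{\partial P_{1,a}}=\eps\,\frac{\partial F}{\partial Q_{1,a}}
\quad\text{on } P_1=Q_1,\qquad 1\le a\le d .
\]
The algebra $\cN_{m,n}(\eps)$ is the image of $\cS$ under
$G\mapsto G\big(\eps\sum_i[P_i]+\sum_j[Q_j]\big)$.
\end{defn}

Clearly $\cN_{m,n}(\eps)\subset\cQ_{m,n}(\eps)$, and both are graded $\GL(V)$-modules. For
$\eps\ne0$, exchanging the two species identifies the pair of algebras for $(m,n,\eps)$ with
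the pair for $(n,m,\eps^{-1})$.

\begin{exa}\label{ex:minus}
Let $m=n=1$ and $\eps=-1$. For $d=1$ the two algebras coincide \cite{St}. For $d\ge2$ they do
not. The minors of the matrix with columns $P_1,Q_1$ are quasi-invariants and span
$\Lambda^2V^*$, which does not occur in the degree $2$ part of $\cS$.
\end{exa}

\section{A complex on the symmetric product and main results}\label{sec:main}

\subsection{The complex}

For $1\le i\le n$ consider the finite morphism
\[
\nu_i:X\times S^{n-i}X\to S^nX,\qquad (P,Z)\mapsto iP+Z,
\]
and put $\cK^i=\nu_{i*}(\Omega^i_X\boxtimes\OO_{S^{n-i}X})$. We set $\cK^i=0$ for $i>n$. A
local section of $\cK^i$ is an $i$-form $\omega$ in $P$ which depends symmetrically on $n-i$
further points. Single out one of these points, call it $Q$, and define
\begin{equation}\label{eq:delta}
\delta^i\omega=\big(d_P\,\omega-i\,d_Q\,\omega\big)\big|_{Q=P}\ \in\ \cK^{i+1}.
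\end{equation}
Here $d_P$ and $d_Q$ are the two partial exterior derivatives. After the restriction both
terms are $(i+1)$-forms in $P$.

The sheaf $\cK^1$ is the sheaf of $\fS_n$-invariant $1$-forms on $X^n$, an invariant form
being recorded by its component along the first factor. Pullback of forms gives a map
$\Omega_{S^nX}\to\cK^1$.

For $X=V$ we write $K^i=\Omega^i_V\otimes A_{n-i}$ for the global sections, and we add the
term $K^0=A\otimes A_n$. The map $\delta^0$ is given by the same formula \eqref{eq:delta}.
It sends $x^\alpha\otimes1$ to $d(x^\alpha)\otimes 1$, so under \eqref{eq:pres} its
restriction to $\fm\otimes A_n$ induces the pullback $\Omega_{A_n}\to K^1$.

\begin{lmm}
The maps $\delta^i$ are $\OO_{S^nX}$-linear, and $\delta^{i+1}\delta^i=0$.
\end{lmm}
{\it Proof.} For a local function $F$ on $S^nX$, the function $F(iP+Q+Z)$ satisfies
$d_PF=i\,d_QF$ on $Q=P$. This gives linearity. For the second claim we may assume that $X$ is
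affine. Then the sections $\omega\otimes f^{\otimes k}$, with $k=n-i$ and $f\in\C[X]$, span,
and
\[
\delta^i(\omega\otimes f^{\otimes k})=(f\,d\omega-i\,df\wedge\omega)\otimes f^{\otimes(k-1)}
=f^{i+1}d(f^{-i}\omega)\otimes f^{\otimes(k-1)}.
\]
Hence $\delta^{i+1}\delta^i=0$. $\blacksquare$

For a fixed function $f$, the operator $\omega\mapsto f\,d\omega-i\,df\wedge\omega$ is the
differential studied by Monnier \cite{Mo}. Our complex is its polarization in $f$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $X$ be a smooth quasi-projective variety of dimension $d\ge 1$, let $n\ge1$, and put
$r=\min(n,d)$. The sequence
\[
0\to\Omega_{S^nX}\to\cK^1\xrightarrow{\ \delta^1\ }\cK^2\xrightarrow{\ \delta^2\ }\cdots\to\cK^{r}\to0
\]
is exact. In particular $\Omega_{S^nX}$ is torsion-free, and an invariant $1$-form on $X^n$
is a K\"ahler differential if and only if it is killed by $\delta^1$.
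\end{thm}

For a surface the theorem says that
$\Omega_{S^nX}^{\vee\vee}/\Omega_{S^nX}=\nu_{2*}(\omega_X\boxtimes\OO)$. Here and below
$\omega_Y$ denotes the dualizing sheaf of $Y$.

\begin{cor}\label{cor:ext}
Let $d\ge2$. For $1\le i\le r$ we have
\[
\mathcal{E}xt^{(d-1)(i-1)}\big(\Omega_{S^nX},\,\omega_{S^nX}\big)\cong
\nu_{i*}\big(\Omega_X^{d-i}\boxtimes\omega_{S^{n-i}X}\big),
\]
and all the other Ext sheaves vanish. The depth of $\Omega_{S^nX}$ at a point of the small
diagonal is $dn-(d-1)(r-1)$.
\end{cor}

\begin{thm}\label{thm:newton}
\leavevmode
\begin{enumerate}
\item If $\eps\notin\{-1,0,1,2,\dots\}$, then $\cN_{1,n}(\eps)=\cQ_{1,n}(\eps)$ for all $n$ and
$d$.
\item Let $\eps$ be transcendental. Suppose that $n\le2$, or that $d=2$ and $n=3$. Then for
every $m$
\[
\cN_{m,n}(\eps)=\cQ_{m,n}(\eps),
\]
and this algebra is isomorphic to $\cS/I_n^{(m+1)}$ as a $\GL(V)$-module.
\end{enumerate}
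\end{thm}

\begin{cor}\label{cor:local}
Let $\eps$ be transcendental and let $m,n$ be arbitrary. Then $\cQ_{m,n}(\eps)/\cN_{m,n}(\eps)$
is a finite $\cN_{m,n}(\eps)$-module. It is supported on the locus where at least three
particles of each species meet at one point. For $d=2$ one can replace three by four.
\end{cor}

The proofs go as follows.

Step 1: We show that $K^\bullet$ is exact in positive degrees. In coordinates centered at
$P$, its leading term is an ordinary de Rham complex. This is done in \S\ref{sec:exact}.

Step 2: We identify $\ker\delta^0$ with $A_n\oplus dI_n$. After dualizing, this becomes a
statement about the linear differential equations satisfied by $\log f$, where $f$ is a
generic power series. The same argument for $f^\eps$ gives Theorem \ref{thm:newton}(1). See
\S\ref{sec:dual}.

Step 3: We let $\eps$ tend to $0$. The quasi-invariants degenerate into symmetric conormal
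tensors, and the Newton sums degenerate to leading terms of elements of the $I_n^{(k)}$. This
gives a criterion for $\cN_{m,n}=\cQ_{m,n}$ in \S\ref{sec:symbolic}.

Step 4: We check the criterion using symmetric determinants for $n=2$, and using Koszul
homology for $n=3$, $d=2$. This occupies \S\ref{sec:few}.

\section{Exactness of the complex}\label{sec:exact}

\subsection{The leading term}

\begin{prp}\label{prp:exact}
The complex $K^0\to K^1\to K^2\to\cdots$ is exact in positive degrees. As a $\GL(V)$-module,
\[
\ker\delta^0\cong A\otimes\Sym^n(\C\oplus\fm^2).
\]
\end{prp}
{\it Proof.} On $K^i$ introduce the relative coordinates $R_j=Q_j-P$, for $1\le j\le k=n-i$.
Identify the symmetric polynomials in $R_1,\dots,R_k$ with the forms of degree $k$ in variables
$e_\alpha$, $\alpha\in\N^d$, by
\[
e_{\alpha_1}\cdots e_{\alpha_k}\ \longleftrightarrow\
\sum_{\sigma\in\fS_k}R_{\sigma(1)}^{\alpha_1}\cdots R_{\sigma(k)}^{\alpha_k}.
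\]
Then $K^i=\Lambda^iV^*\otimes\C[P]\otimes\C[e]_{n-i}$. Under this identification:
\begin{itemize}
\item setting $R_1=0$ is the operator $\partial_0=\partial/\partial e_0$;
\item applying $\partial/\partial R_{1,a}$ and then setting $R_1=0$ is
$\partial_a=\partial/\partial e_{1_a}$;
\item the operator $\sum_j\partial/\partial R_{j,a}$ is the derivation
$D_a=\sum_\alpha\alpha_a\,e_{\alpha-1_a}\,\partial/\partial e_\alpha$.
\end{itemize}
The derivative in $P_a$ at fixed $Q$ equals the derivative at fixed $R$ minus
$\sum_j\partial/\partial R_{j,a}$. Separating the term $j=1$ from this sum, we obtain
\[
\delta^i=\sum_{a=1}^d dx_a\wedge\Big[\Big(\frac{\partial}{\partial P_a}-D_a\Big)\partial_0-(i+1)\,\partial_a\Big].
\]

Give $P_a$ weight $1$, give $e_\alpha$ weight $\max(|\alpha|-1,0)$, and give $dx_a$ weight $0$.
The operator $\partial/\partial P_a$ lowers the weight. So does every term of $D_a$ except
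$e_0\partial_a$. Hence $\delta^i$ preserves the increasing filtration by weight, and on the
associated graded space it acts as
\[
-(e_0\partial_0+i+1)\sum_{a=1}^d dx_a\wedge\partial_a .
\]
The first factor is invertible and commutes with the second. The second factor is the de Rham
differential in the variables $e_{1_1},\dots,e_{1_d}$. By the Poincar\'e lemma the graded complex
is exact in positive degrees. Its kernel in degree $0$ consists of the polynomials which do not
involve these variables, that is, it equals $\C[P]\otimes\Sym^n(\C\oplus\fm^2)$. The filtration
is $\GL(V)$-stable, exhaustive and bounded below, so the proposition follows. $\blacksquare$

\section{Graded duals and the proof of the main theorem}\label{sec:dual}

\subsection{Generating series}\label{sub:gen}

Consider two generic power series
\[
f(x)=\sum_{\alpha\in\N^d}f_\alpha x^\alpha,\qquad g(x)=\sum_{\beta\in\N^d}g_\beta x^\beta .
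\]
Let $\bJ=\C[f_\alpha]$, let $\bJ_n$ be its part of degree $n$, and let $\bG$ be the span of the
$g_\beta$. We abbreviate $f_{1_a}$ to $f_a$. Give $f_\alpha$ and $g_\alpha$ the weight
$|\alpha|$. All duals below are taken weight by weight, and the graded pieces are
finite-dimensional.

The space $A\otimes A_n$ is dual to $\bG\otimes\bJ_n$. A linear form $\lambda$ corresponds to the
polynomial $\lambda\big(g(P)f(Q_1)\cdots f(Q_n)\big)$. Put
\[
\rho_a=f\,\frac{\partial g}{\partial x_a}-\eps\,g\,\frac{\partial f}{\partial x_a},
\qquad 1\le a\le d,
\]
and let $\mathcal R_\eps\subset\bG\otimes\bJ$ be the $\bJ$-submodule generated by the Taylor
coefficients of the $\rho_a$. Differentiating $g(P)f(Q_1)\cdots f(Q_n)$ and setting $P=Q_1$, we
see that
\begin{equation}\label{eq:Qperp}
\cQ_{1,n}(\eps)\ \text{ is the annihilator of }\ \mathcal R_\eps\cap(\bG\otimes\bJ_n).
\end{equation}
Note that $\cQ_{1,n}(0)=\ker\delta^0$.

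Next write $\log(f/f_0)=\sum_{\alpha\ne0}\ell_\alpha x^\alpha$. The elements
$\ell_\alpha\in\bJ[f_0^{-1}]$ are algebraically independent. The space $\cS$ is dual to
$\C[\ell_\alpha]$, with canonical element $\exp\sum_\alpha\ell_\alpha p_\alpha$. The value of this
element at $\eps[P]+Z$ is
\begin{equation}\label{eq:canon}
\big(f(P)/f_0\big)^{\eps}\cdot f_0^{-n}f(Q_1)\cdots f(Q_n).
\end{equation}

\subsection{The equations satisfied by $f^\eps$ and $\log f$}

For $\eps\ne0$ let $u_\beta$ be the coefficient of $x^\beta$ in $(f/f_0)^\eps$. For $\eps=0$ let
$u_\beta=\ell_\beta$. The following lemma is proved by comparing pole orders. This is the
standard method for finding the annihilator of $f^s$ in $D$-module theory (cf.\ \cite{CN}).

\begin{lmm}\label{lem:ann}
Let $\eps\notin\{-1,1,2,3,\dots\}$ and let $\eta=\sum_\beta h_\beta g_\beta$ with
$h_\beta\in\bJ$. Assume one of the following:
\begin{enumerate}
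\item $\eps\ne0$ and $\sum_\beta h_\beta u_\beta=0$;
\item $\eps=0$, $h_0=0$ and $\sum_{\beta\neq 0} h_\beta u_\beta\in\bJ$.
\end{enumerate}
Then $\eta\in\mathcal R_\eps$.
\end{lmm}
{\it Proof.} Every element of $\mathcal R_\eps$ satisfies the assumption. Indeed, for $\eps\ne0$ the
substitution $g=(f/f_0)^\eps$ kills $\rho_a$. For $\eps=0$ the series $\rho_a$ does not involve
$g_0$, and the substitution $g=\log(f/f_0)$ turns it into $\partial f/\partial x_a$. So we are free
to change $\eta$ by elements of $\mathcal R_\eps$.

Suppose that $\eta\ne0$, and let $k$ be the largest $|\beta|$ with $h_\beta\ne0$. The assumption
excludes $k=0$. Define the symbol of $\eta$ to be
\[
s(\xi)=\sum_{|\beta|=k}h_\beta\,\xi^\beta/\beta!\ \in\ \bJ[\xi_1,\dots,\xi_d].
\]
The element $u_\beta$ has a pole of order at most $|\beta|$ along $f_0=0$. For $|\beta|=k$,
\[
f_0^k\,u_\beta\equiv c_k\,f_1^{\beta_1}\cdots f_d^{\beta_d}/\beta!\pmod{f_0},
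\]
where $c_k=\eps(\eps-1)\cdots(\eps-k+1)$ if $\eps\ne0$, and $c_k=(-1)^{k-1}(k-1)!$ if $\eps=0$. In
both cases $c_k\ne0$. Multiplying the assumption by $f_0^k$ we get
\[
s(f_1,\dots,f_d)\equiv0\pmod{f_0}.
\]
The $f_a$ are independent variables. Two monomials in the $f_a$ and $\xi_a$ which have degree $k$ in
$\xi$, and which become equal at $\xi_a=f_a$, are congruent modulo the minors $f_a\xi_b-f_b\xi_a$.
Therefore $s$ is a $\bJ$-linear combination of the polynomials
\[
f_0\,\xi_a\,\xi^\gamma\qquad\text{and}\qquad(f_a\xi_b-f_b\xi_a)\,\xi^\gamma,\qquad|\gamma|=k-1.
\]
The first is the symbol of $(\partial^\gamma\rho_a)(0)$. For the second we use the identity
\[
\frac{\partial\rho_b}{\partial x_a}-\frac{\partial\rho_a}{\partial x_b}
=(1+\eps)\Big(\frac{\partial f}{\partial x_a}\frac{\partial g}{\partial x_b}
-\frac{\partial f}{\partial x_b}\frac{\partial g}{\partial x_a}\Big).
\]
Apply $\partial^\gamma$ and set $x=0$. The result lies in $\mathcal R_\eps$ and has symbol
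$(1+\eps)(f_a\xi_b-f_b\xi_a)\xi^\gamma$. Since $1+\eps\ne0$, we can lower $k$ by subtracting an
element of $\mathcal R_\eps$ from $\eta$. The lemma follows by induction. $\blacksquare$

Example \ref{ex:minus} shows that $\eps=-1$ has to be excluded.

\medskip
{\it Proof of Theorem \ref{thm:newton}(1).} By \eqref{eq:canon}, the transpose of the evaluation
map $\cS\to A\otimes A_n$ sends $g_\beta\otimes h$ to $u_\beta h/f_0^n$. Hence $\cN_{1,n}(\eps)$ is
the annihilator of the kernel of this transpose. By Lemma \ref{lem:ann}(1) the kernel lies in
$\mathcal R_\eps$. Now \eqref{eq:Qperp} gives $\cQ_{1,n}(\eps)\subset\cN_{1,n}(\eps)$. $\blacksquare$

\begin{prp}\label{prp:kernel}
We have $\ker\delta^0\cap(\fm\otimes A_n)=dI_n$.
\end{prp}
{\it Proof.} The inclusion $\supset$ holds because $\delta^0$ factors through $\Omega_{A_n}$ on
$\fm\otimes A_n$.

The space $\fm\otimes A_n$ is dual to the span of the $g_\beta\otimes h$ with $\beta\ne0$ and
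$h\in\bJ_n$. Expand \eqref{eq:canon} to first order in $\eps$. The transpose of $\pi_n$ is then seen
to be $h\mapsto h/f_0^n$. The transpose of $d:\cS\to\fm\otimes A_n$ is
$g_\beta\otimes h\mapsto\ell_\beta h/f_0^n$. So the annihilator of $dI_n=d(\ker\pi_n)$ consists of
the elements $\sum_{\beta\ne0}h_\beta g_\beta$ with $\sum h_\beta\ell_\beta\in\bJ_n$. By Lemma
\ref{lem:ann}(2) these lie in $\mathcal R_0$. By \eqref{eq:Qperp} they annihilate $\ker\delta^0$.
This proves the inclusion $\subset$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}

First let $X=V$. By \eqref{eq:pres} and Proposition \ref{prp:kernel}, the map $\Omega_{A_n}\to K^1$
is injective. Since $\delta^0$ kills $1\otimes A_n$, its image is $\delta^0(K^0)$. Proposition
\ref{prp:exact} gives exactness at all the remaining terms.

For general $X$ we have a sequence of coherent sheaves, so it can be tested on completed stalks.
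Let $Z\in S^nX$ have support $\{z_1,\dots,z_s\}$. Choose distinct points $v_1,\dots,v_s\in V$ and
isomorphisms between the formal neighborhoods of $z_j$ and $v_j$. They identify the completion of
$S^nX$ at $Z$ with the completion of $S^nV$ at the corresponding cycle. They also identify the
completions of the sheaves and of the maps in question, since \eqref{eq:delta} does not depend on
coordinates. The general case therefore follows from the case $X=V$. Finally, $\cK^1$ is
torsion-free because $\nu_1$ is a finite surjection of varieties. $\blacksquare$

\medskip
{\it Proof of Corollary \ref{cor:ext}.} Symmetric products of $X$ are Cohen--Macaulay, and the image
of $\nu_i$ has codimension $d(i-1)$. By duality for the finite morphism $\nu_i$,
\[
R\mathcal{H}om(\cK^i,\omega_{S^nX})\cong
\nu_{i*}\big(\Omega_X^{d-i}\boxtimes\omega_{S^{n-i}X}\big)[-d(i-1)].
\]
The term $\cK^i$ sits in degree $i-1$ of the resolution. It therefore contributes to the Ext
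spectral sequence only in total degree $(d-1)(i-1)$. A differential raises the total degree and
lowers $i$, so all differentials vanish. This gives the Ext sheaves. The depth follows by local
duality, since the small diagonal lies in the image of every $\nu_i$. $\blacksquare$

\section{Symbolic powers and the limit $\eps\to0$}\label{sec:symbolic}

\subsection{Conormal tensors}

We view an element $\Phi\in\Sym^k(\fm)\otimes A_n$ as a polynomial $\Phi(P_1,\dots,P_k;Q)$ which is
symmetric in the $P_i$ and vanishes when some $P_i$ is $0$. For a linear form $\xi$ on $\fm$ we write
$\Phi(\xi;Q)$ for the result of applying $\xi$ in each of the $k$ variables.

\begin{defn}
For $k\geq1$ let $\cE_{n,k}\subset\Sym^k(\fm)\otimes A_n$ be the space of those $\Phi$ with
$d_{P_1}\Phi=0$ on $P_1=Q_1$. Put $\cE_{n,0}=A_n$.
\end{defn}

For $G\in I_n^{(k)}$ define $\sigma_k(G)\in\Sym^k(\fm)\otimes A_n$ by
\[
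G(Z+\eps\xi)=\eps^k\,\sigma_k(G)(\xi;Q)+O(\eps^{k+1}).
\]
The derivatives of $G$ of order $k-1$ vanish identically in $Q$. Differentiating this fact in $Q_1$
shows that $\sigma_k(G)\in\cE_{n,k}$. We obtain injections
\[
\sigma_k:I_n^{(k)}/I_n^{(k+1)}\hookrightarrow\cE_{n,k}.
\]
The map $\sigma_0$ is bijective. Proposition \ref{prp:kernel} says that $\sigma_1$ is bijective for
all $n$. Together with Proposition \ref{prp:exact} this determines the symbolic square.

\begin{cor}
As a $\GL(V)$-module, $I_n^{(2)}\cong A\otimes\bigoplus_{k>n}\Sym^k(\fm^2)$.
\end{cor}
{\it Proof.} We have $\cS/I_n^{(2)}\cong A_n\oplus dI_n=\ker\delta^0\cong
A\otimes\bigoplus_{k\le n}\Sym^k(\fm^2)$, while $\cS\cong A\otimes\Sym(\fm^2)$. $\blacksquare$

\begin{exa}
The ideal $I_n$ begins in degree $n+1$ with the representation $\Sym^{n+1}V^*$. By the corollary,
$I_n^{(2)}$ begins in degree $2n+2$ with $\Sym^{n+1}(\Sym^2V^*)$. It contains $I_n^2$, which in this
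degree is a quotient of $\Sym^2(\Sym^{n+1}V^*)$. For $d=2$ these two plethysms agree by Hermite
reciprocity. For $d\ge3$ and $n\ge2$ the first one is larger, so $I_n^{(2)}\ne I_n^2$.
\end{exa}

\subsection{A criterion}

\begin{prp}\label{prp:crit}
Suppose that $\sigma_k:I_n^{(k)}\to\cE_{n,k}$ is onto for all $k\le m$. Then for transcendental
$\eps$ we have $\cN_{m,n}(\eps)=\cQ_{m,n}(\eps)$, and this algebra is isomorphic to
$\cS/I_n^{(m+1)}$ as a $\GL(V)$-module.
\end{prp}
{\it Proof.} For $\Phi\in\Sym^k(\fm)\otimes A_n$ put
\[
\iota(\Phi)=\sum_{i_1<\dots<i_k}\Phi(P_{i_1},\dots,P_{i_k};Q).
\]
Since $A=\C\oplus\fm$, we have $A_m\otimes A_n=\bigoplus_{k\le m}\iota(\Sym^k(\fm)\otimes A_n)$. Use
the same decomposition in the variables $P_2,\dots,P_m$. It shows that the condition $d_{P_1}F=0$ on
$P_1=Q_1$ holds for $F$ exactly when it holds for each component. Thus
\[
\cQ_{m,n}(0)=\bigoplus_{k\le m}\iota(\cE_{n,k}),
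\]
and by assumption this has the same character as $\cS/I_n^{(m+1)}$.

Fix a weight $\mu$ of the diagonal torus of $\GL(V)$. The weight space $\cQ_{m,n}(\eps)_\mu$ is the
kernel of a finite matrix over $\Q[\eps]$. For transcendental $\eps$ this gives
\[
\dim\cQ_{m,n}(\eps)_\mu\le\dim\cQ_{m,n}(0)_\mu=\dim\big(\cS/I_n^{(m+1)}\big)_\mu .
\]

For the opposite bound, choose for each $k\le m$ elements $G\in I_n^{(k)}$ of weight $\mu$, with
rational coefficients, which form a basis of $(I_n^{(k)}/I_n^{(k+1)})_\mu$. The polynomials
\[
F_G=\eps^{-k}\,G\Big(Z+\eps\sum_i[P_i]\Big)
\]
have coefficients in $\Q[\eps]$. At $\eps=0$ they specialize to
\[
\sum_{i_1,\dots,i_k}\sigma_k(G)(P_{i_1},\dots,P_{i_k};Q)
=k!\,\iota(\sigma_k(G))+\cdots,
\]
where the dots, which come from repeated indices, lie in the components with fewer than $k$
variables. By triangularity these specializations are linearly independent. Hence the $F_G$ are
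linearly independent for transcendental $\eps$, and they belong to $\cN_{m,n}(\eps)$. So
\[
\dim\big(\cS/I_n^{(m+1)}\big)_\mu\le\dim\cN_{m,n}(\eps)_\mu\le\dim\cQ_{m,n}(\eps)_\mu ,
\]
and all these dimensions are equal. $\blacksquare$

\subsection{Reduction to finitely many variables}\label{sub:red}

The definition of $\cE_{n,k}$ makes sense for any prime ideal $I$ of a polynomial ring $S$. Let $L$
be the field of fractions of $S/I$, and let $N=\ker(\Omega_S\otimes L\to\Omega_L)$. Take the elements
of $\Sym^k(\Omega_S\otimes S/I)$ which lie in $\Sym^kN$. For $I=I_n$ this gives $\cE_{n,k}$, because
the forms $\phi\mapsto(\partial\phi/\partial x_a)(Q_j)$ span the tangent space at a general cycle.

In particular the surjectivity of all the $\sigma_k$ does not depend on the choice of polynomial
coordinates. It is also unaffected if we adjoin new variables to $S$ and put some of them into $I$.
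Indeed, the source and the target of $\bigoplus_k\sigma_k$ are then both tensored with the polynomial
ring in the new variables.

We apply this as follows. Put $c=\frac1n(p_{1_1},\dots,p_{1_d})$ and $p_0=n$. The centered moments
\[
\tilde p_\alpha=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}(-c)^{\alpha-\beta}p_\beta,
\qquad|\alpha|\ge2,
\]
together with $c$, are coordinates on $\cS$. Their images in $A_n$ are $\sum_j(Q_j-c)^\alpha$. For
$|\alpha|>n$ such an image is a polynomial in the images of the $\tilde p_\beta$ with
$2\le|\beta|\le n$. Subtracting this polynomial, we replace $\tilde p_\alpha$ by a coordinate
$w_\alpha\in I_n$ of the same torus weight. Discarding the variables $c$ and $w_\alpha$, we are left
with the embedding
\[
Y_n=\Big\{Q\in V^n:\sum_jQ_j=0\Big\}\big/\fS_n\ \hookrightarrow\ \bigoplus_{j=2}^n\Sym^jV .
\]
The variety $Y_n$ is normal. Hence the target of $\sigma_k$ for this embedding is
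\[
\cE^0_{n,k}=\Gamma\big(Y_n^{\rm reg},\Sym^kN^*\big),
\]
where $N^*$ is the conormal bundle of the smooth locus. It remains to show that $\sigma_k$ maps onto
$\cE^0_{n,k}$. There is nothing to check if $n=1$ or $d=1$, because $Y_n$ is then the whole ambient
space.

\section{Two and three particles}\label{sec:few}

\subsection{Two particles}

Let $n=2$ and $d\ge2$. Then $Y_2\subset\Sym^2V$ is the variety of symmetric matrices of rank at most
one. Its symbolic powers are known \cite{Ab}. We need to compare them with $\cE^0_{2,k}$. Below
$S_\lambda$ denotes a Schur functor.

\begin{prp}\label{prp:two}
For $n=2$ the map $\sigma_k$ is onto for every $k$, and
\[
\cE^0_{2,k}\cong\bigoplus_{|\lambda|-\lambda_1=k}S_{2\lambda}V^* .
\]
\end{prp}
{\it Proof.} The smooth locus $Y_2\setminus\{0\}$ is the complement of the zero section in $\OO(-2)$
over the projective space of lines in $V$. The conormal space at $v^2$ is $\Sym^2(v^\perp)$. Let
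$\mathcal U=\ker(V^*\otimes\OO\to\OO(1))$. Then
\[
\cE^0_{2,k}=\bigoplus_{j\in{\bf Z}}H^0\big(\OO(2j)\otimes\Sym^k(\Sym^2\mathcal U)\big)
=\bigoplus_{j\in{\bf Z}}\ \bigoplus_{|\mu|=k}H^0\big(\OO(2j)\otimes S_{2\mu}\mathcal U\big).
\]
By the Borel--Weil theorem (see \cite{Wey}), the last space is $S_{(2j,2\mu)}V^*$ if $j\ge\mu_1$, and
it is zero otherwise. This gives the stated decomposition, which is multiplicity-free.

Let $\Delta_i$ be the leading principal $i\times i$ minor. It vanishes along $Y_2$ to order exactly
$i-1$. The order of vanishing is a valuation, so the highest weight vector
$\prod_i\Delta_i^{\lambda_i-\lambda_{i+1}}$ of weight $2\lambda$ has order exactly
$|\lambda|-\lambda_1$. Its symbol is therefore a nonzero highest weight vector of weight $2\lambda$ in
$\cE^0_{2,|\lambda|-\lambda_1}$. So the image of $\sigma_k$ contains every summand. $\blacksquare$

\subsection{Three particles in the plane}

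Let $n=3$ and $d=2$. Then $Y_3=\C^4/\fS_3$ has codimension $3$ in $\Sym^2V\oplus\Sym^3V=\C^7$. Denote
its ideal by $I$. For the equations of $Y_3$ in any dimension see \cite{DP}. We only need to know how
many there are.

\begin{lmm}\label{lem:five}
The ideal $I$ is Gorenstein and has five generators. It is a local complete intersection away from
the origin.
\end{lmm}
{\it Proof.} The group $\fS_3$ acts on $\C^4$ with determinant $1$, so $Y_3$ is Gorenstein \cite{KW}.
Away from the origin, $Y_3$ is either smooth or formally isomorphic to $\C^2\times\C^2/\{\pm1\}$, which
is a hypersurface.

Divide $\C[Y_3]$ by the system of parameters $p_{20},p_{30},p_{02},p_{03}$. The quotient is the ring of
invariants in the tensor square of the coinvariant algebra of $\fS_3$. Its Hilbert series is
\[
1+(t+t^2)^2+t^6=1+t^2+2t^3+t^4+t^6 .
\]
It is a Gorenstein algebra generated by $u=p_{11}$ in degree $2$ and by $v=p_{21}$, $w=p_{12}$ in
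degree $3$. By duality $u^3\ne0$, and the product on the span of $v,w$ is a nondegenerate form. Hence
there are relations
\[
uv,\quad uw,\quad v^2-c_1u^3,\quad vw-c_2u^3,\quad w^2-c_3u^3,
\]
with the $c_i$ not all zero. They imply $u^4=0$, so the algebra that they define is spanned by
$1,u,u^2,u^3,v,w$. Thus they generate all the relations, and they are clearly minimal. Division by a
regular sequence does not change the number of generators of the ideal. $\blacksquare$

We use two results from commutative algebra. Let $I$ be a homogeneous ideal of a polynomial ring $R$,
with $s$ homogeneous generators and Koszul homology modules $H_i$.
\begin{itemize}
\item If $I$ is Gorenstein of height $3$, then it lies in the linkage class of a complete intersection
\cite{JW}. Consequently all the nonzero $H_i$ are maximal Cohen--Macaulay $R/I$-modules \cite{Hu}.
\item Suppose that the nonzero $H_i$ are maximal Cohen--Macaulay, and that $I_{\mathfrak p}$ needs at
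most ${\rm ht}\,\mathfrak p$ generators for every prime $\mathfrak p\supset I$. Then the approximation
complex, whose $i$-th term is $H_i\otimes\Sym^{k-i}\C^s$, is a resolution of $I^k/I^{k+1}$ \cite{HSV}.
\end{itemize}

\begin{prp}\label{prp:three}
For $n=3$ and $d=2$ the map $\sigma_k$ is onto for every $k$.
\end{prp}
{\it Proof.} By Lemma \ref{lem:five} both results apply, with $s=5$ and ${\rm ht}\,I=3$. Since $H_i=0$
for $i>2$, the module $I^k/I^{k+1}$ has a resolution of length at most $2$ by modules of depth $4$.
Its depth at the origin is therefore at least $2$. Away from the origin it is locally free on the
normal variety $Y_3$. So it is reflexive, and it coincides with its module of sections over
$Y_3^{\rm reg}$. This module is $\cE^0_{3,k}$. Hence $\sigma_k$ is already onto on $I^k\subset I^{(k)}$.
$\blacksquare$

\subsection{Concluding the proofs}

{\it Proof of Theorem \ref{thm:newton}(2).} Combine Proposition \ref{prp:crit} with \S\ref{sub:red} and
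with Propositions \ref{prp:two} and \ref{prp:three}. $\blacksquare$

\medskip
Restoring the variables $c$ and $w_\alpha$, we obtain the characters explicitly. For transcendental $\eps$,
\[
\cQ_{m,1}\cong A\otimes\bigoplus_{j\le m}\Sym^j(\fm^2),\qquad
\cQ_{m,2}\cong A\otimes\bigoplus_{j+|\lambda|-\lambda_1\le m}\Sym^j(\fm^3)\otimes S_{2\lambda}V^* .
\]

{\it Proof of Corollary \ref{cor:local}.} Write $\cN=\cN_{m,n}(\eps)$ and $B=A_m\otimes A_n$. A number
$i\eps+j$ with $i,j\in\N$ determines $i$ and $j$. So the Newton sums determine both cycles $\sum[P_i]$
and $\sum[Q_j]$. In particular their only common zero is the origin. By the graded Nakayama lemma, $B$
is finite over $\cN$. Hence $\cN$ is finitely generated, and ${\rm Spec}\,B\to{\rm Spec}\,\cN$ is a
bijection on closed points.

Fix a point at which the particles form clusters of types $(m_s,n_s)$ at distinct points $z_s\in V$. The
completion of $B$ there is the completed tensor product of the algebras $A_{m_s}\otimes A_{n_s}$, in
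coordinates centered at the $z_s$. The completion of $\cN$ is the closure of $\cN$ in this ring. A
polynomial $\phi$ can have arbitrary finite jets at the points $z_s$. So this closure is the completed
tensor product of the algebras $\cN_{m_s,n_s}(\eps)$.

The algebra $\cQ_{m,n}(\eps)$ is the kernel of the map
\[
B\to\Omega^1_V\otimes A_{m-1}\otimes A_{n-1},\qquad
F\mapsto(d_{P_1}F-\eps\,d_{Q_1}F)|_{P_1=Q_1}.
\]
This is an $\cN$-linear map of finite $\cN$-modules, so its kernel commutes with completion. After
completion it imposes one condition for each cluster, and each condition involves only the
corresponding tensor factor. Thus the completion of $\cQ_{m,n}(\eps)$ is the completed tensor product of
the $\cQ_{m_s,n_s}(\eps)$.

For a cluster of a single species both algebras equal the ring of multisymmetric polynomials. For the
other clusters we apply Theorem \ref{thm:newton}(2), exchanging the species if necessary. We conclude
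that the two completions agree as soon as $\min(m_s,n_s)\le2$ for all $s$. If $d=2$, it suffices that
$\min(m_s,n_s)\le3$ for all $s$. $\blacksquare$

\begin{rmk}
The first cases of Question \ref{q2} that we leave open are $m=n=3$ for $d\ge3$, and $m=n=4$ for $d=2$.
By Proposition \ref{prp:crit}, a positive answer for all $m$ and $n$ would follow from the surjectivity
of all the maps $\sigma_k$. We have proved it for $k\le1$, for $n\le2$, and for $n=3$ in the plane. We do
not know whether it holds in general.
\end{rmk}

\end{document}
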